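\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Sharp Bernstein inequalities for uniformization maps]{Sharp Bernstein inequalities for uniformization maps of locally symmetric varieties and for quasimodular forms}
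\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of growth of the transcendence measure of the uniformization map of every locally symmetric variety. The domain may have any dimension and rank, and the lattice need not be cocompact or arithmetic. We show that
(i) for polynomials of degree $L$ in the coordinates of the domain and degree $d$ in automorphic functions, the logarithms of the best constants in the Bernstein and doubling inequalities have order exactly $Ld$,
(ii) the polynomials in (i) may be replaced by any space of functions which are holomorphic across the boundary and have doubling index at most $L$,
(iii) B\'ezout and Markov inequalities of optimal order hold on the graph of the uniformization map,
(iv) an almost-holomorphic modular form of weight $k$ and depth $l$ on a tube domain is locally bounded by its holomorphic part up to a factor $\exp(C(l+1)(k+l+1))$, and this order is attained.
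\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper measures how closely the uniformization map of a locally symmetric variety can satisfy an algebraic equation of given degree. We describe first the results on automorphic functions, then those on quasimodular forms, and then earlier work.

\subsection{Transcendence measures of uniformization maps}
Let $B\Subset B'$ be concentric balls in $\BC^n$. The \emph{doubling index} of a finite-dimensional space $\CV$ of bounded holomorphic functions on $B'$ is
\[
\ind(\CV)=\sup_{0\neq p\in\CV}\log\frac{\sup_{B'}|p|}{\sup_B|p|}.
\]
It controls the zeros, the derivatives and the small values of the elements of $\CV$. Linear algebra gives $\ind(\CV)\geq c(\dim\CV)^{1/n}$ whenever $\dim \CV\geq 2$ (Lemma~\ref{lem:lower}).

The case of interest is the space of polynomials of degree at most $d$, restricted to the graph of a transcendental map. For the graph of $e^z$ the index has the smallest possible order $d^2$, by work of Tijdeman \cite{Ti}. Coman and Poletsky \cite{CP} view the index and the related Bernstein constant as \emph{transcendence measures} of the map. They obtain the order $d^2$ for several classes of entire functions, and there are also entire functions of order one for which the index exceeds any given power of $d$ infinitely often. The basic problem of the subject is to find the true order of growth for the classical transcendental maps.

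We solve this problem for the uniformization maps of locally symmetric varieties. Let $D\subset\BC^n$ be a bounded symmetric domain in its Harish-Chandra realization, and let $\Gamma\subset\Aut(D)^0$ be a lattice. Let $f=(f_1,\dots,f_M)$ be rational functions on $X=\Gamma\backslash D$, viewed as functions on $D$, which generate a field of transcendence degree $n$. Assume that $B'\Subset D$ and that $f$ is holomorphic near $\overline{B'}$. We put
\[
\mathsf m(L,d)=\sup_P\log\frac{\sup_{z\in B'}|P(z,f(z))|}{\sup_{z\in B}|P(z,f(z))|},
\qquad
\mathsf e(L,d)=\sup_P\log\frac{\sup_{w,z\in B'}|P(w,f(z))|}{\sup_{z\in B}|P(z,f(z))|}.
\]
Here $P(w,y)$ runs over the polynomials of degree at most $L$ in $w$ and at most $d$ in $y$ which do not vanish identically on $B'\times f(B')$. The finiteness of $\mathsf e(L,d)$ expresses the classical fact that the coordinates of $D$ are algebraically independent over the function field of $X$. The first result gives its size:

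\begin{thm}[Theorem~\ref{thm:unif}]\label{intro:unif}
There are constants $c,C>0$ such that for all $L,d\geq1$
\[
cLd\ \leq\ \mathsf m(L,d)\ \leq\ \mathsf e(L,d)\ \leq\ CLd .
\]
\end{thm}

There is no logarithmic loss, and no relation between $L$ and $d$ is assumed. The theorem covers Siegel, Hilbert, orthogonal and unitary modular varieties, the exceptional domains, and non-arithmetic ball quotients.

The proof uses only one property of the polynomials in $w$, namely their own doubling index. In this generality it says that multiplying by automorphic forms multiplies the index by a quantity of the order of the weight (Theorem~\ref{thm:main}). The result can therefore be iterated (Corollary~\ref{cor:iterate}).

For a single polynomial we obtain the following:

\begin{thm}[Corollary~\ref{cor:bezout}]
Let $p(z)=P(z,f(z))\not\equiv0$ with $P$ as above. The zero divisor of $p$ has volume at most $CLd$ in $B$, and
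\[
\sup_B|\nabla p|\leq CLd\,\sup_B|p|.
\]
Both bounds are optimal up to the value of $C$.
\end{thm}

We also get a Liouville inequality: an algebraic map of degree $\delta$ cannot approximate the uniformization map better than $\exp(-C\delta^{2/n})$ (Corollary~\ref{cor:liouville}).

\subsection{Quasimodular forms}
Suppose now that the domain is a tube domain $T$ and that $\Gamma$ is an arithmetic group with a cusp at infinity. An almost-holomorphic modular form of depth at most $l$ is a non-holomorphic modular form of the shape
\[
\Phi=\sum_{|\alpha|\leq l}\Phi_\alpha\,\nu^\alpha ,
\]
where the $\Phi_\alpha$ are holomorphic and $\nu$ is the holomorphic gradient of the K\"ahler potential. Its holomorphic part $\Phi_0$ is called a quasimodular form. The precise definitions are in Section~\ref{subsec:ahol}.

The holomorphic part determines $\Phi$. This goes back to Kaneko and Zagier \cite{KZ} for $\mathrm{SL}_2$, and it was proved for $\mathrm O(2,n)$ by Oberdieck and Williams \cite[Theorem 1.1]{OW}. The last result bounds the inverse of the map $\Phi\mapsto\Phi_0$:

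\begin{thm}[Theorem~\ref{thm:quasi}]
Let $B\Subset B'\Subset T$ be concentric balls. Every almost-holomorphic modular form of weight $k\geq0$ and depth at most $l$ satisfies
\[
\max_\alpha\sup_{B'}|\Phi_\alpha|\leq\exp\big(C(l+1)(k+l+1)\big)\sup_B|\Phi_0| .
\]
\end{thm}

The order of the exponent is attained, even if only $\Phi_0$ is kept on the left (Section~\ref{subsec:jac}).

\subsection{Related work on Bernstein inequalities}
Brudnyi \cite{Br} studied Bernstein inequalities on graphs of holomorphic maps in several variables. He found the optimal exponents for certain graphs built from exponential maps in separate variables.

Automorphic functions have mostly been approached through their differential equations. For a trajectory of a polynomial vector field, Nesterenko \cite{Ne} bounded the order of vanishing at one point with the optimal exponent. A bound of this kind gives no lower bound for the size of a function. Binyamini \cite{Bi1} combined such bounds with a Diophantine \L ojasiewicz inequality. For a class of vector fields over $\overline\BQ$ he showed that a compact piece of a trajectory meets a hypersurface of degree $d$ in $O(d^{2\kappa(m+1)}\log d)$ points, where $m$ is the ambient dimension and $\kappa$ is the transcendence degree of the trajectory. In \cite{Bi2} he treated foliations of any rank over number fields. The bounds there are polynomial in the degree, the logarithmic height and the logarithm of the inverse distance to the locus of unlikely intersections. For the $j$-function, Armitage \cite{Ar} obtained the bound $2^{68}d^{10}$ for the number of zeros in the whole fundamental domain. To our knowledge, the order of growth of $\mathsf m$ or $\mathsf e$ was not known for any irreducible lattice in dimension $n\geq2$.

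We use neither differential equations nor heights. The main step is to show that a lattice orbit near the Shilov boundary detects the size of a polynomial. This is a Remez inequality for a discrete set, of the kind introduced by Yomdin \cite{Yo}. The use of Lelong's inequality to find balls free of zeros also appears in \cite{Bi2}. In Section~\ref{sec:quasi} we use the transformation law of the holomorphic part as in \cite{OW}. There it is combined with the Zariski density of $\Gamma$, and here with the equidistribution theorem of Eskin and McMullen \cite{EM}.

Our results concern a single equation. We do not bound intersections of higher codimension, and our constants are not explicit.

\section{The classical case}
We outline the argument for the unit disc and a cocompact Fuchsian group. The later sections do not depend on this outline.

Let $p(z)=P(z,f(z))$ and $Q(w)=P(w,f(z_0))$. Then $p(\gamma z_0)=Q(\gamma z_0)$ for all $\gamma\in\Gamma$. If $p=0$, then $Q$ has infinitely many zeros. This is the usual proof that $f$ is transcendental.

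To make it quantitative, consider the hyperbolic discs of a large fixed radius which are centered on the circle $|z|=1-\eps$. Each of them meets $\Gamma z_0$, and about $1/\eps$ of them are disjoint. Since $Q$ has at most $L$ zeros, most of these discs contain no zero of $Q$ once $\eps$ is a small multiple of $1/L$. On such a disc, Harnack's inequality shows that the value of $Q$ at the orbit point is typical. Hence, up to a factor $e^{Cd}$, the function $p$ is as large there as it can be. Finally, a circle of fixed radius has harmonic measure about $\eps$ as seen from such a point. Moving inwards therefore costs a factor $e^{Cd/\eps}=e^{CLd}$.

In higher dimension the zeros are hypersurfaces, and we replace the count of zeros by an average over a maximal compact subgroup.

\section{Preliminaries}
\subsection{Notation}
The letters $c,C$ denote positive constants whose values change from line to line. They may depend on the domain, the lattice, and the sets, numbers and functions that have been fixed. They never depend on $k,l,d,L,N,\eps$ or on the function being estimated. We write psh for plurisubharmonic. Balls are Euclidean unless stated otherwise, and Haar measure on a compact group has mass one.

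\subsection{Bounded symmetric domains}\label{subsec:bsd}
We refer to \cite{Lo,FK} for the following facts. Let $G=\Aut(D)^0$ and let $K$ be the stabilizer of $0$. The domain $D$ is the unit ball of a norm $|\cdot|$. The group $K$ acts linearly and contains the scalars of modulus one. Let $\sum_i\zeta_ib_i$, $|\zeta_i|<1$, be a maximal polydisc. Its rotations are induced by elements of $K$, and every $z\in\BC^n$ can be written as
\[
z=\kappa\sum_i s_i(z)\,b_i,\qquad \kappa\in K,\quad s_i(z)\geq0 .
\]
The $s_i(z)$ are the \emph{singular values} of $z$. When they are ordered within each irreducible factor they are Lipschitz functions of $z$, and $|z|=\max_i s_i(z)$.

Let $\one=\sum_ib_i$. The Shilov boundary is $S=K\cdot\one$. The elements of $G$ extend holomorphically across $\overline D$ and act smoothly on $S$.

The Bergman kernel $\CK(z,w)$ is the reciprocal of a polynomial in $z$ and $\overline w$ which has no zeros on $D\times\overline D$. For suitable integers $p_i>0$ we have
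\[
\CK(z,z)=\CK(0,0)\prod_i(1-s_i(z)^2)^{-p_i}.
\]

For $0<\eps<1$ let $a_\eps\in G$ be the transvection which sends $0$ to $(1-\eps)\one$, and put $\CK_\eps=\CK(a_\eps0,a_\eps0)$. Note that $a_\eps^{-1}=(-1)a_\eps(-1)$ and $\CK_\eps\geq\CK(0,0)$. For $A\geq1$ we define the shell
\[
\Sigma(\eps,A)=\{z\in D\ |\ \eps/A\leq1-s_i(z)\leq A\eps\text{ for all }i\}.
\]
We will use three further facts.
\begin{enumerate}
\item[(D1)] For $z\in\Sigma(\eps,A)$ we have $|\log\CK(z,z)-\log\CK_\eps|\leq C$, with $C$ depending on $A$.
\item[(D2)] For every compact $\mathcal C\subset G$ there is an $A$ with $\mathcal Ca_\eps\mathcal C\cdot0\subset\Sigma(\eps,A)$ for all $\eps$. Indeed, the Cartan projection $g\mapsto(\operatorname{artanh}s_i(g0))_i$ changes by a bounded amount under left and right multiplication by $\mathcal C$.
\item[(D3)] If $D$ is of tube type, there is a ball $\Omega$ centered at $\one$ on which every $a_\eps$ is holomorphic and injective, and $|a_\eps x-\one|\leq C\eps$ for $x\in\Omega$. Indeed, the Cayley transform $z\mapsto(\one-z)(\one+z)^{-1}$ conjugates $a_\eps$ to multiplication by $\eps/(2-\eps)$.
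\end{enumerate}

\subsection{Lattices and automorphic forms}
Let $j(g,z)$ be the Jacobian determinant of $g\in G$. For a function $\varphi$ on $D$ and a real number $k\geq0$ we put
\[
\|\varphi\|_k(z)=|\varphi(z)|\,\CK(z,z)^{-k/2}.
\]
An \emph{automorphic form of weight $k$} is a holomorphic function which satisfies $\varphi(\gamma z)j(\gamma,z)^k=\chi(\gamma)\varphi(z)$ for all $\gamma\in\Gamma$, where $\chi$ is a multiplier of modulus one. The function $\|\varphi\|_k$ is then $\Gamma$-invariant. We call $\varphi$ \emph{bounded} if $\|\varphi\|_k$ is bounded.

The quotient $X$ is a quasi-projective variety. Any finite set of rational functions on $X$ can be written as $\varphi_i/\varphi_0$, where the $\varphi_i$ are bounded automorphic forms of the same positive integral weight with trivial multiplier. This is classical for compact quotients and for curves. It follows from \cite{BB} for arithmetic groups, and from \cite{Mo} for non-arithmetic ball quotients.

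\begin{thm}[{Eskin--McMullen \cite[Theorem 1.2]{EM}}]\label{thm:EM}
As $\eps\to0$, the image of Haar measure under $K\to\Gamma\backslash G$, $\kappa\mapsto\Gamma\kappa a_\eps$, converges weakly to the invariant probability measure.
\end{thm}

The theorem is stated in \cite{EM} for irreducible lattices. In general $\Gamma$ contains a product of irreducible lattices with finite index. Since $K$ and $a_\eps$ split accordingly, and $a_\eps$ diverges in every factor, the general case follows.

\subsection{Plurisubharmonic functions}
\begin{lem}\label{lem:compact}
Let $\Omega\subset\BC^n$ be a domain and let $Z,Z'\subset\Omega$ be compact. If $u$ is psh on $\Omega$, and $N>0$ is such that $u\leq N$ and $\max_Zu\geq-N$, then $\int_{Z'}|u|\leq CN$.
\end{lem}
\begin{proof}
The functions $u/N$ form a relatively compact subset of $L^1_{\mathrm{loc}}(\Omega)$ by \cite[Theorem 3.2.12]{H1}.
\end{proof}

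\begin{thm}[Sadullaev \cite{Sa}]\label{thm:sad}
Let $Y$ be an irreducible affine variety in some complex affine space. Let $O\subset Y$ be non-empty and open in the classical topology, and let $Z\subset Y$ be bounded. There is a $C$ such that $\sup_Z|P|\leq C^{\deg P}\sup_O|P|$ for all polynomials $P$.
\end{thm}

\begin{lem}\label{lem:lower}
If $\dim\CV\geq2$, then some non-zero element of $\CV$ vanishes at the center of $B$ to order at least $c(\dim\CV)^{1/n}$. In particular $\ind(\CV)\geq c(\dim\CV)^{1/n}$.
\end{lem}
\begin{proof}
Vanishing to order $t$ imposes $\binom{t-1+n}{n}\leq t^n$ linear conditions. The second claim follows from the Schwarz lemma.
\end{proof}

\section{Holomorphic functions near the Shilov boundary}
This section contains the analytic part of the argument. The lattice does not occur in it.

\subsection{Averages}
Fix $\lambda>1$ and put $\delta_0=\min(1/2,\sqrt\lambda-1)$.

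\begin{defn}
For $L\geq1$ let $\CP_L$ be the set of psh functions $u\not\equiv-\infty$ on $\lambda D$ with
\[
\sup_{\lambda D}u\leq\sup_Du+L .
\]
For $u\in\CP_L$ we write $\overline u(z)=\int_Ku(\kappa z)\,d\kappa$.
\end{defn}

For example, if $Q\neq0$ is a polynomial of degree at most $L/\log\lambda$, then $\log|Q|\in\CP_L$.

\begin{lem}\label{lem:average}
Let $u\in\CP_L$.
\begin{enumerate}
\item[(i)] We have $\overline u(\one)\geq\sup_Du-CL$.
\item[(ii)] If all singular values of $z$ lie in $[1-\delta,1+\delta]$ with $\delta\leq\delta_0$, then $|\overline u(z)-\overline u(\one)|\leq CL\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\sup_Du=0$.

(i) The function $t\mapsto\sup_{|z|<e^t}u$ is convex for $t<\log\lambda$. It vanishes at $0$ and is at most $L$. Hence $u\leq0$ on $\overline D$, and there is a point $w$ with $|w|\leq1/2$ and $u(w)\geq-CL$. Write $w=g0$ with $g$ in a fixed compact subset of $G$. Since $K$ contains the scalars of modulus one, the mean value inequality for $u\circ g$ gives
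\[
u(w)\leq\int_Ku(g\kappa\one)\,d\kappa .
\]
The image under $g$ of the $K$-invariant probability measure on $S$ has density at least $c$ with respect to that measure. As $u\leq0$ on $S$, we get $u(w)\leq c\,\overline u(\one)$.

(ii) The function $\overline u(\sum_i\zeta_ib_i)$ is psh and depends only on the $|\zeta_i|$, so it is increasing in each of them. Thus $\overline u(z)$ and $\overline u(\one)$ both lie between $\overline u((1-\delta)\one)$ and $\overline u((1+\delta)\one)$. The function $t\mapsto\overline u(e^t\one)$ is convex and increasing. By (i) its values for $0\leq t<\log\lambda$ lie in $[-CL,L]$. So its slope is at most $CL$ for $t\leq\frac12\log\lambda$.
\end{proof}

\subsection{Regions without zeros}
\begin{lem}\label{lem:zerofree}
Let $\Omega'\Subset\Omega$ be bounded domains in $\BC^n$. Assume that $a_\eps$ is holomorphic and injective on $\Omega$, and that the singular values of all points of $a_\eps\Omega$ lie in $[1-\delta,1+\delta]$ with $\delta\leq\delta_0$. If $Q$ is holomorphic on $\lambda D$ and $\log|Q|\in\CP_L$, then the set
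\[
\{\kappa\in K\ |\ Q\text{ has a zero in }\kappa a_\eps\Omega'\}
\]
has measure at most $CL\delta$.
\end{lem}
\begin{proof}
Fix a smooth function $\theta\geq0$ with compact support in $\Omega$ which equals $1$ near $\overline{\Omega'}$. Let $u=\log|Q|$ and
\[
I(\kappa)=\int_\Omega u(\kappa a_\eps x)\,\Delta\theta(x)\,dx .
\]
By the Poincar\'e--Lelong formula, $I(\kappa)$ is a fixed positive multiple of the integral of $\theta$ over the zero divisor of $Q\circ\kappa a_\eps$. So $I(\kappa)\geq0$. If the divisor meets $\Omega'$, then $I(\kappa)\geq c$, by Lelong's lower bound for the volume of an analytic set in a ball centered at one of its points. On the other hand, $\int\Delta\theta=0$ and Lemma~\ref{lem:average}(ii) give
\[
\int_KI(\kappa)\,d\kappa=\int_\Omega\big(\overline u(a_\eps x)-\overline u(\one)\big)\Delta\theta(x)\,dx\leq CL\delta .\qedhere
\]
\end{proof}

\subsection{Moving inwards}\label{subsec:inwards}
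Fix $A\geq1$ and put $\mu=1+\eps/2A$. If $w\in\Sigma(\eps,A)$, then $\zeta w\in D$ for $|\zeta|\leq\mu$, and $\zeta w\in\Sigma(\eps,2A)$ for $|\zeta|=\mu$. Given a psh function $U\leq0$ on $D$, we let $H_w$ be the Poisson integral, on the disc $|\zeta|<\mu$, of the boundary values $U(\zeta w)$. Then
\[
U(w)\leq H_w(1),\qquad H_w\leq0 .
\]

\begin{lem}\label{lem:inwards}
Fix a ball $B\Subset D$. Let $p$ be holomorphic on $D$ with $\log\|p\|_k\leq U\leq0$, and let $N\geq k+1$. Assume that some $w\in\Sigma(\eps,A)$ satisfies
\[
\log\|p\|_k(w)\geq H_w(1)-N,\qquad H_w(0)\geq-N/\eps .
\]
Then $\sup_B\log|p|\geq-CN/\eps$.
\end{lem}
\begin{proof}
By (D1), there is a constant $C_1\geq0$ such that for $|\zeta|=\mu$
\[
\log|p(\zeta w)|\leq U(\zeta w)+\tfrac k2\log\CK_\eps+C_1k .
\]
Hence the subharmonic function
\[
\phi(\zeta)=\log|p(\zeta w)|-H_w(\zeta)-\tfrac k2\log\CK_\eps-C_1k
\]
is at most $0$ on $|\zeta|<\mu$. The first assumption and (D1) give $\phi(1)\geq-CN$. By the three circles theorem,
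\[
\phi(1)\leq\frac{\log\mu}{\log2\mu}\,\max_{|\zeta|=1/2}\phi .
\]
The fraction is at least $c\eps$. So $\phi(\zeta)\geq-CN/\eps$ for some $\zeta$ with $|\zeta|=1/2$. Harnack's inequality gives $H_w(\zeta)\geq3H_w(0)\geq-3N/\eps$. Since $\CK_\eps\geq\CK(0,0)$, we conclude that
\[
\max_{|z|\leq1/2}\log|p(z)|\geq-CN/\eps .
\]
Now $\log|p|\leq Ck$ on a fixed domain $\Omega\Subset D$ which contains $\overline B$ and $\frac12\overline D$. By Lemma~\ref{lem:compact}, the mean of $\log|p|$ over $B$ is at least $-CN/\eps$.
\end{proof}

\section{Uniformization maps}
We state the general inequality, derive the results on uniformization maps from it, and then prove it.

\subsection{Statement of results}
Fix balls $B_0,B\Subset D$ and a number $\lambda>1$. We consider two finite-dimensional vector spaces.
\begin{itemize}
\item The space $W$ consists of bounded automorphic forms of weight $k$ with a common multiplier. Let $N\geq k+1$ be such that
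\begin{equation}\label{eq:W}
\sup_D\|\varphi\|_k\leq e^N\sup_{B_0}\|\varphi\|_k\qquad\text{for all }\varphi\in W .
\end{equation}
\item The space $E$ consists of holomorphic functions on $\lambda D$. Let $L\geq1$ be such that
\begin{equation}\label{eq:E}
\sup_{\lambda D}|Q|\leq e^L\sup_D|Q|\qquad\text{for all }Q\in E .
\end{equation}
\end{itemize}
We view an element $F\in W\otimes E$ as a function $F(z,w)$ on $D\times\lambda D$, and write
\[
\|F\|(z,w)=|F(z,w)|\,\CK(z,z)^{-k/2}.
\]

\begin{thm}\label{thm:main}
There is a constant $C$, depending only on $D,\Gamma,B_0,B,\lambda$, such that for all $F\in W\otimes E$
\[
\sup_{D\times D}\|F\|\leq e^{CNL}\sup_{z\in B}|F(z,z)| .
\]
\end{thm}

\subsection{Applications}
Let $f=(f_1,\dots,f_M)$ and $B\Subset B'$ be as in the introduction. Write $f_i=\varphi_i/\varphi_0$ with bounded automorphic forms $\varphi_0,\dots,\varphi_M$ of weight $k_0$. Let $W_d$ be the space of homogeneous polynomials of degree $d\geq1$ in these forms.

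\begin{lem}\label{lem:Wd}
The space $W_d$ has weight $k=dk_0$ and satisfies \eqref{eq:W} with $N=Cd$.
\end{lem}
\begin{proof}
Let $\varphi=(\varphi_0,\dots,\varphi_M)$, and let $\widehat Y\subset\BC^{M+1}$ be the Zariski closure of $\BC\cdot\varphi(D)$. It is an irreducible cone of dimension $n+1$, and the map $(t,z)\mapsto t\varphi(z)$ has generic rank $n+1$. So the points $t\varphi(z)$ with $|t|<1$ and $z\in B_0$ fill out a non-empty open subset of $\widehat Y$. The points $\CK(z,z)^{-k_0/2}\varphi(z)$, $z\in D$, form a bounded subset of $\widehat Y$. The claim follows from Theorem~\ref{thm:sad}.
\end{proof}

\begin{thm}\label{thm:unif}
For all $L,d\geq1$ we have $cLd\leq\mathsf m(L,d)\leq\mathsf e(L,d)\leq CLd$.
\end{thm}
\begin{proof}
The middle inequality is clear. For the last one, let $\lambda=2$ and let $E$ be the space of polynomials of degree at most $L$. Given $P$, we apply Theorem~\ref{thm:main} to
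\[
F(z,w)=\varphi_0(z)^d\,P(w,f(z))\in W_d\otimes E .
\]
Fix a ball $B_1\subset B$ such that $\varphi_0$ has no zero on $\overline{B_1}$. We obtain
\[
\sup_{D\times f(B_1)}|P|\leq e^{CLd}\sup_{z\in B}|P(z,f(z))| .
\]
Let $Y$ be the Zariski closure of $f(B')$. It is irreducible of dimension $n$, and $D\times f(B_1)$ contains a non-empty open subset of $\BC^n\times Y$. By Theorem~\ref{thm:sad} we may replace $D\times f(B_1)$ by $B'\times f(B')$ at the cost of a factor $C^{L+d}$. Hence $\mathsf e(L,d)\leq CLd$.

Choose $n$ algebraically independent functions among the $f_i$. By what we just proved, the monomials in $z$ and in these functions are linearly independent. So the functions $P(z,f(z))$ form a space of dimension at least $\binom{L+n}n\binom{d+n}n$. The first inequality now follows from Lemma~\ref{lem:lower}.
\end{proof}

\begin{cor}\label{cor:bezout}
Let $P$ have degree at most $L$ in $w$ and at most $d$ in $y$, and assume that $p(z)=P(z,f(z))\not\equiv0$.
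\begin{enumerate}
\item[(i)] The zero divisor of $p$ has $(2n-2)$-dimensional volume at most $CLd$ in $B$.
\item[(ii)] We have $\sup_B|\nabla p|\leq CLd\,\sup_B|p|$.
\end{enumerate}
For all $L,d\geq1$ there is a $p$ for which both inequalities hold in the opposite direction, with $c$ in place of $C$.
\end{cor}
\begin{proof}
Normalize $p$ so that $\sup_B|p|=1$. Then $\log|p|\leq CLd$ on $B'$. By Lemma~\ref{lem:compact}, the $L^1$-norm of $\log|p|$ on an intermediate ball is at most $CLd$. The Poincar\'e--Lelong formula gives (i).

The logarithm of the supremum of $|p|$ on a ball concentric with $B$ is a convex function of the logarithm of the radius. Hence $|p|\leq C$ within distance $c/Ld$ of $B$, and Cauchy's inequality gives (ii).

By Lemma~\ref{lem:lower}, some $p\neq0$ vanishes to order at least $cLd$ at the center of $B$. Its zero divisor has volume at least $cLd$ in $B$ by Lelong's inequality. By the Schwarz lemma, its radial derivative has modulus at least $cLd\sup_B|p|$ at a point where $|p|$ attains its maximum on $\overline B$.
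\end{proof}

\begin{cor}\label{cor:liouville}
Assume that $M=n$. Let $h:B\to\BC^n$ be a holomorphic map whose graph lies in an irreducible $n$-dimensional subvariety of $\BC^{2n}$ of degree $\delta$. Then
\[
\sup_B|f-h|\geq\exp(-C\delta^{2/n}),
\]
where $C$ is independent of $h$ and $\delta$.
\end{cor}
\begin{proof}
By Chardin \cite{Ch}, the restrictions to the subvariety of the polynomials of degree at most $d$ form a space of dimension at most $\delta\binom{d+n}n$. This is smaller than $\binom{d+2n}{2n}$ for some $d\leq C\delta^{1/n}$. So a polynomial $P\neq0$ of degree at most $d$ vanishes on the graph of $h$. We scale $P$ so that its largest coefficient has modulus one.

The set $B'\times f(B')$ has non-empty interior in $\BC^{2n}$, so the supremum of $|P|$ on it is at least $e^{-Cd}$. Theorem~\ref{thm:unif} gives $\sup_B|P(z,f(z))|\geq e^{-Cd^2}$. If $\sup_B|f-h|\leq1$, then on $B$
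\[
|P(z,f(z))|=|P(z,f(z))-P(z,h(z))|\leq e^{Cd}\sup_B|f-h|.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:iterate}
Fix lattices $\Gamma_1,\dots,\Gamma_r$, spaces $W^{(i)}_d$ for $\Gamma_i$ as above, and numbers $1=t_1>t_2>\dots>t_r>0$. For $L,d_1,\dots,d_r\geq1$ let $\CV$ be spanned by the functions
\[
Q(z)\,\psi_1(t_1z)\cdots\psi_r(t_rz),\qquad\deg Q\leq L,\quad\psi_i\in W^{(i)}_{d_i}.
\]
Then for any concentric balls $B\Subset B'\Subset D$ we have
\[
cLd_1\cdots d_r\leq\ind(\CV)\leq CLd_1\cdots d_r .
\]
\end{cor}
\begin{proof}
We prove two statements by induction on $r$. The first is that $\sup_Z|p|\leq e^{CLd_1\cdots d_r}\sup_B|p|$ for $p\in\CV$, for any fixed compact $Z\subset D$ and ball $B\Subset D$. The second is that $\dim\CV\geq c(Ld_1\cdots d_r)^n$.

Let $E$ be the span of the same products with the factor $\psi_1$ omitted. If $r=1$, this is a space of polynomials. If $r>1$, fix $\lambda$ with $1<\lambda<1/t_2$. The induction hypothesis in the variable $t_2z$ shows that $E$ satisfies \eqref{eq:E} with $CLd_2\cdots d_r$ in place of $L$. Theorem~\ref{thm:main} gives the first statement. It also shows that the multiplication map $W^{(1)}_{d_1}\otimes E\to\CV$ is injective, which gives the second. The lower bound follows from Lemma~\ref{lem:lower}.
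\end{proof}

\subsection{Proof}
We now prove Theorem~\ref{thm:main}. Let $F\neq0$, and put
\[
p(z)=F(z,z),\qquad U(w)=\log\sup_{z\in D}\|F\|(z,w).
\]
The function $U$ is the logarithm of the norm of a holomorphic map $\lambda D\to W$, so it is psh. By \eqref{eq:E} it lies in $\CP_L$. We scale $F$ so that $\sup_DU=0$. Then
\begin{equation}\label{eq:upper}
\log\|p\|_k\leq U\leq0\qquad\text{on }D,
\end{equation}
and we have to show that $\sup_B\log|p|\geq-CNL$. The lattice enters through the identity
\begin{equation}\label{eq:orbit}
\|p\|_k(\gamma z)=\|F\|(z,\gamma z),\qquad\gamma\in\Gamma,
\end{equation}
which holds because $F(\cdot,w)$ is an automorphic form for each $w$.

For a number $R>0$ let $\Omega_i$ be the open ball of radius $iR$ about $0$ for the Bergman metric. By Theorem~\ref{thm:EM} we can fix $R$ so large that $B_0\subset\Omega_1$ and that, for all small $\eps$, the set
\[
K_\eps=\{\kappa\in K\ |\ \kappa a_\eps0\in\Gamma\cdot\Omega_1\}
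\]
has measure at least $3/4$. Then
\begin{equation}\label{eq:meets}
\Gamma z_0\cap\kappa a_\eps\Omega_2\neq\emptyset\qquad\text{for all }\kappa\in K_\eps,\ z_0\in B_0 .
\end{equation}
By (D2) we can fix $A$ such that $Ka_\eps\Omega_5\subset\Sigma(\eps,A)$ for all $\eps$. We equip $K\times\Omega_2$ with the product of Haar measure and normalized Lebesgue measure.

The next result says that \eqref{eq:upper} is nearly an equality on a large part of the shell.

\begin{prop}\label{prop:sampling}
There are constants $\eta,C>0$ such that, for $\eps=\eta/L$, the inequality
\[
\log\|p\|_k(w)\geq U(w)-CN,\qquad w=\kappa a_\eps x,
\]
holds on a set of pairs $(\kappa,x)\in K\times\Omega_2$ of measure at least $1/4$.
\end{prop}
\begin{proof}
We will choose $\eta$ so small that $A\eps\leq\delta_0$ and that $K_\eps$ has measure at least $3/4$. The constants in the proof do not depend on $\eta$. Let
\[
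v(z,w)=U(w)-\log\|F\|(z,w)\geq0 .
\]

\emph{Step 1: the choice of an orbit.} Fix $w$ with $U(w)>-\infty$. The psh function $z\mapsto\log|F(z,w)|-U(w)$ is at most $CN$ on a fixed domain containing $\overline{B_0}$. By \eqref{eq:W}, its maximum on $\overline{B_0}$ is at least $-CN$. So Lemma~\ref{lem:compact} gives $\int_{B_0}v(z,w)\,dz\leq CN$. By Fubini's theorem there is a point $z_0\in B_0$ with
\begin{equation}\label{eq:z0}
\int_K\int_{\Omega_4}v(z_0,\kappa a_\eps x)\,dx\,d\kappa\leq CN .
\end{equation}
In particular $Q=F(z_0,\cdot)$ is a non-zero element of $E$, and $\log|Q|\in\CP_L$.

\emph{Step 2: good directions.} Apply Lemma~\ref{lem:zerofree} to $\Omega_4\Subset\Omega_5$ with $\delta=A\eps$. If $\eta$ is small, then $Q$ has no zero in $\kappa a_\eps\Omega_4$ for all $\kappa$ outside a set of measure $1/8$. By \eqref{eq:z0}, outside another set of measure $1/8$ we have
\[
\int_{\Omega_4}v(z_0,\kappa a_\eps x)\,dx\leq CN .
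\]
The elements of $K_\eps$ with both properties form a set of measure at least $1/2$. Fix such a $\kappa$.

The function $\log\|F\|(z_0,w)$ differs from $\log|Q(w)|$ by a constant, so it is pluriharmonic on $\kappa a_\eps\Omega_4$. Hence $x\mapsto v(z_0,\kappa a_\eps x)$ is psh on $\Omega_4$. It is also non-negative, so the mean value inequality gives
\begin{equation}\label{eq:good}
U(w)-CN\leq\log\|F\|(z_0,w)\leq U(w)\qquad\text{for }w\in\kappa a_\eps\Omega_3 .
\end{equation}

\emph{Step 3: the orbit point.} For $x\in\Omega_3$ and $w=\kappa a_\eps x$ let
\[
\phi(x)=\log|p(w)|-\tfrac k2\log\CK_\eps-\log\|F\|(z_0,w).
\]
This function is psh or identically $-\infty$. By (D1) it differs by at most $Ck$ from $\log\|p\|_k(w)-\log\|F\|(z_0,w)$. So $\phi\leq CN$ by \eqref{eq:upper} and \eqref{eq:good}. By \eqref{eq:meets} there is an $x\in\Omega_2$ for which $w=\gamma z_0$ with $\gamma\in\Gamma$, and there $\phi(x)\geq-Ck$ by \eqref{eq:orbit}.

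Lemma~\ref{lem:compact} now gives $\int_{\Omega_2}|\phi|\leq CN$. Hence $\phi\geq-CN$ on at least half of $\Omega_2$. At these points \eqref{eq:good} yields $\log\|p\|_k(w)\geq U(w)-CN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta$ as in the proposition and let $\eps=\eta/L$. Let $\mu$ and $H_w$ be as in Section~\ref{subsec:inwards}. Since $K$ contains the scalars of modulus one, we have
\[
\int_KH_{\kappa w}(\zeta)\,d\kappa=\overline U(\mu w)\qquad\text{for }w\in\Sigma(\eps,A),\ |\zeta|<\mu .
\]
The singular values of $w$ and of $\mu w$ lie within $A\eps$ of $1$. So Lemma~\ref{lem:average} gives, with $w=\kappa a_\eps x$,
\[
\int_{K\times\Omega_2}\big(H_w(1)-U(w)\big)\leq CL\eps\leq C,\qquad\int_{K\times\Omega_2}\big(-H_w(0)\big)\leq CL .
\]
Both integrands are non-negative. Outside a set of measure $1/8$ we therefore have
\[
H_w(1)\leq U(w)+C,\qquad H_w(0)\geq-CL .
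\]
Choose a point $w$ with these two properties in the set provided by Proposition~\ref{prop:sampling}. It satisfies the assumptions of Lemma~\ref{lem:inwards} with $CN$ in place of $N$. Hence $\sup_B\log|p|\geq-CN/\eps\geq-CNL$.
\end{proof}

\section{Quasimodular forms}\label{sec:quasi}
Here the roles of the two variables change. The polynomial is now sampled along the orbit of the cusp, instead of the orbit of an interior point.

\subsection{Almost-holomorphic modular forms}\label{subsec:ahol}
Let $T=V+iV_+$ be the tube domain over a symmetric cone $V_+$ in a Euclidean Jordan algebra $V$. The Cayley transform $z\mapsto i(\one+z)(\one-z)^{-1}$ maps a bounded domain $D$ of tube type onto $T$, and sends $\one$ to the point at infinity. Assume that $G=\mathbf G(\BR)^0$ for a semisimple group $\mathbf G$ over $\BQ$, that the stabilizer of infinity is defined over $\BQ$, and that $\Gamma$ is arithmetic.

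In either realization, let $\CK$ denote the Bergman kernel and put $\nu(z,w)=\partial_z\log\CK(z,w)$. For a biholomorphic map $g$ we have
\[
\nu(z,w)=dg(z)^t\,\nu(gz,gw)+\partial\log j(g,z).
\]
So the operator $(\Phi|g)(z)=j(g,z)^k\Phi(gz)$ preserves the class of polynomials of degree at most $l$ in $\nu(z,z)$ with holomorphic coefficients. The following notion is due to Shimura \cite{Sh}.

\begin{defn}
An \emph{almost-holomorphic modular form} of weight $k\geq0$ and depth at most $l$ is a function
\[
\Phi(z)=\sum_{|\alpha|\leq l}\Phi_\alpha(z)\,\nu(z,z)^\alpha
\]
on $T$, with holomorphic coefficients $\Phi_\alpha$, such that
\begin{enumerate}
\item[(i)] $\Phi|\gamma=\chi(\gamma)\Phi$ for all $\gamma\in\Gamma$, where $|\chi(\gamma)|=1$,
\item[(ii)] for all $\sigma\in\mathbf G(\BQ)\cap G$ and $y\in V_+$, the coefficients of $\Phi|\sigma$ are bounded on $V+i(y+V_+)$.
\end{enumerate}
\end{defn}

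Condition (ii) is the usual holomorphy at the cusps. We extend $\Phi$ off the diagonal by
\[
\Phi(z,w)=\sum_\alpha\Phi_\alpha(z)\,\nu(z,w)^\alpha .
\]
This function is holomorphic in $z$ and antiholomorphic in $w$, so it is determined by $\Phi(z,z)$. Hence
\begin{equation}\label{eq:polar}
|\Phi(\gamma z,\gamma w)|\,|j(\gamma,z)|^k=|\Phi(z,w)|\qquad\text{for }\gamma\in\Gamma,
\end{equation}
and the function
\[
\|\Phi\|(z)=\CK(z,z)^{-k/2}\sup_w|\Phi(z,w)|
\]
is $\Gamma$-invariant and independent of the realization. For fixed $z$ the map $w\mapsto\nu(z,w)$ is bounded and open. So on a fixed compact set, $\|\Phi\|$ and $\max_\alpha|\Phi_\alpha|$ agree up to a factor $e^{C(k+l)}$.

On $T$, the vector $\nu(z,w)$ is the image of $(z-\overline w)^{-1}$ under a constant linear map. Thus $\Phi_0(z)=\Phi(z,\infty)$. On $D$, the function $\Phi(z,w)\CK(z,w)^{-l}$ is a polynomial in $\overline w$ of degree at most $Cl$, and \eqref{eq:polar} extends to $w\in\overline D$ by continuity. Under the Cayley transform, $\Phi_0$ corresponds to $\Phi(\cdot,\one)$.

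\subsection{Growth at the cusps}
We put $N=\lceil k+l+1\rceil$.

\begin{lem}\label{lem:growth}
There is a compact set $Z\subset T$ with the following property. For every holomorphic cusp form $\psi$ there is a constant $C$ such that, for all $\Phi$,
\[
\sup_T\|\psi^N\Phi\|\leq e^{CN}\max_Z\|\Phi\| .
\]
\end{lem}
\begin{proof}
Let $\mathfrak S\subset T$ be a Siegel set for a minimal rational parabolic subgroup which fixes infinity. By reduction theory \cite{Bo}, we can choose $\mathfrak S$ and finitely many $\sigma\in\mathbf G(\BQ)\cap G$ such that the sets $\sigma\mathfrak S$ together meet every $\Gamma$-orbit. The weights of the split torus on $V$ are positive roots. Hence $\mathfrak S\subset V+i(y_0+V_+)$ for some $y_0\in V_+$.

Consider a coefficient of $\Phi|\sigma$. We apply the maximum principle for bounded functions on the half-planes $x+iy_0+\tau y$, $\operatorname{Im}\tau\geq0$, with $x\in V$ and $y\in V_+$. It shows that the coefficient is bounded on $\mathfrak S$ by its supremum on $V+iy_0$. Its modulus is periodic under a lattice in $V$ which depends only on $\Gamma$ and $\sigma$. So this supremum is attained on a fixed compact set. Moreover, $(z-\overline w)^{-1}$ is bounded for $z\in\mathfrak S$ and $w\in T$. For a suitable $Z$ we therefore get
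\[
\|\Phi\|(\sigma z)\leq e^{CN}\,\CK(z,z)^{-k/2}\max_Z\|\Phi\|\qquad\text{for }z\in\mathfrak S,
\]
where $\CK$ is the kernel of $T$. The function $\CK(z,z)^{-1/2}$ grows at most polynomially in $\operatorname{Im}z$, while cusp forms decay rapidly on Siegel sets. So $\|\psi\|(\sigma z)$ and $\|\psi\|(\sigma z)\CK(z,z)^{-1/2}$ are both bounded on $\mathfrak S$. Since $N\geq k$, the claim follows.
\end{proof}

\subsection{The holomorphic part}
\begin{thm}\label{thm:quasi}
Fix balls $B,B'\Subset T$. Every almost-holomorphic modular form $\Phi$ of weight $k$ and depth at most $l$ satisfies
\[
\max_\alpha\sup_{B'}|\Phi_\alpha|\leq\exp\big(C(l+1)(k+l+1)\big)\sup_B|\Phi_0| .
\]
\end{thm}
\begin{proof}
Let $\Phi\neq0$. We enlarge the set $Z$ of Lemma~\ref{lem:growth} so that it contains $B'$, and let $z_0\in Z$ be a point where $\|\Phi\|$ attains its maximum on $Z$. The cusp forms have no common zero in $T$ \cite{BB}. Since $Z$ is compact, we can choose $\psi$ from a fixed finite set of cusp forms so that $\|\psi\|(z_0)\geq c$. The form $\Psi=\psi^N\Phi$ has depth at most $l$ and weight $k'\leq CN$. After scaling $\Phi$, Lemma~\ref{lem:growth} gives
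\[
\sup\|\Psi\|=1,\qquad\|\Psi\|(z_0)\geq e^{-CN},\qquad\max_Z\|\Phi\|\leq e^{CN}.
\]
We pass to $D$ and put $p=\Psi(\cdot,\one)$, so that $\|p\|_{k'}\leq1$. On compact sets, the factor $\psi^N$ and the $k'$-th power of the Jacobian of the Cayley transform or its inverse are bounded by $e^{CN}$. So it is enough to show that for any fixed ball $B_1\Subset D$
\begin{equation}\label{eq:goal}
\sup_{B_1}\log|p|\geq-CN(l+1).
\end{equation}

Let $\lambda=2$. The function
\[
Q(w)=\overline{\Psi(z_0,w)\,\CK(z_0,w)^{-l}}
\]
is a polynomial with $\sup_D|Q|\geq e^{-CN}$, and $\log|Q|\in\CP_L$ for $L=C(l+1)$. Let $\Omega$ be the ball of (D3), and fix smaller balls $\Omega''\Subset\Omega'\Subset\Omega$ centered at $\one$. Fix a relatively compact open neighborhood $\CU$ of the identity in $G$ with $\CU\cdot\one\subset\Omega''$. By Theorem~\ref{thm:EM} there is a constant $c_0>0$ such that, for all small $\eps$, the elements $\kappa\in K$ with
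\begin{equation}\label{eq:hit}
\kappa a_\eps\CU\cap\Gamma\neq\emptyset
\end{equation}
form a set of measure at least $c_0$.

Let $\eps=\eta/L$ with a small constant $\eta$. By (D3), the singular values of the points of $a_\eps\Omega$ lie within $C\eps$ of $1$. Consider the non-negative function
\[
\phi_\kappa(x)=\log\sup_D|Q|+L-\log|Q(\kappa a_\eps x)|,\qquad x\in\Omega .
\]
By Lemma~\ref{lem:average} we have $\int_K\phi_\kappa(x)\,d\kappa\leq CL$ for each $x$. So $\int_{\Omega'}\phi_\kappa\leq CL$ for all $\kappa$ outside a set of measure $c_0/4$. By Lemma~\ref{lem:zerofree}, if $\eta$ is small, then $\phi_\kappa$ is pluriharmonic on $\Omega'$ for all $\kappa$ outside another set of measure $c_0/4$. We fix a $\kappa$ which has these two properties and satisfies \eqref{eq:hit}. The mean value property gives $\phi_\kappa\leq CL$ on $\Omega''$.

By \eqref{eq:hit} there are $\gamma\in\Gamma$ and $h\in\CU$ with $\gamma^{-1}=\kappa a_\eps h$. Then $\gamma^{-1}\one\in\kappa a_\eps\Omega''$, and so $|Q(\gamma^{-1}\one)|\geq e^{-CN}$. Since $1/\CK$ is bounded on $\overline D\times\overline D$, the transformation law \eqref{eq:polar} yields
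\[
\|p\|_{k'}(\gamma z_0)=\CK(z_0,z_0)^{-k'/2}\,|\Psi(z_0,\gamma^{-1}\one)|\geq e^{-CN}.
\]
Finally, $\gamma=h^{-1}(-1)a_\eps(-1)\kappa^{-1}$. By (D2), the point $\gamma z_0$ lies in $\Sigma(\eps,A)$ for a fixed $A$. Lemma~\ref{lem:inwards}, with $U=0$ and with $CN$ in place of $N$, now gives \eqref{eq:goal}.
\end{proof}

\subsection{Example: Jacobian determinants}\label{subsec:jac}
We show that the order of the exponent in Theorem~\ref{thm:quasi} cannot be lowered. Let $\varphi_0,\dots,\varphi_n$ be holomorphic modular forms of the same integral weight $k_0$, with trivial multiplier, whose ratios are algebraically independent. The covariant derivatives
\[
\partial\varphi_i-k_0\,\varphi_i\,\nu(z,z),\qquad i=0,\dots,n,
\]
are the columns of an $n\times(n+1)$-matrix. Its maximal minors $J_0,\dots,J_n$ are almost-holomorphic modular forms of weight $nk_0+1$.

This matrix is the product of $(-k_0\nu\,|\,I_n)$ with the square matrix whose columns are $(\varphi_i,\partial\varphi_i)$. The square matrix is invertible at a general point $z$. At such a point the $J_i$ therefore form a basis of the affine functions of $\nu$. Hence the products of a monomial of degree $d$ in the $\varphi_i$ with a monomial of degree $l$ in the $J_i$ are linearly independent. They span a space of dimension $\binom{d+n}n\binom{l+n}n$, whose elements have depth at most $l$ and weight
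\[
k=dk_0+l(nk_0+1).
\]
By Theorem~\ref{thm:quasi}, their holomorphic parts form a space $\CV$ of the same dimension. For $d\geq l\geq1$, Lemma~\ref{lem:lower} gives
\[
\ind(\CV)\geq c\,dl\geq c\,(l+1)(k+l+1).
\]

\end{document}
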